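\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scJ}{\mathscr{J}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scW}{\mathscr{W}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\scY}{\mathscr{Y}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
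\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Finite ramification over function fields]{Endomorphisms of projective space with finitely ramified preimage fields over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the function field of a complex curve, and let $\varphi$ be an endomorphism of $\PP^N_K$ of degree at least $2$. Bridy et al.\ proved that post-critically finite maps have finitely ramified preimage fields, and conjectured the converse. For every $N$, we determine the maps $\varphi$ for which some Zariski-dense backward orbit generates a finitely ramified extension of $K$. They are exactly those for which each critical component is preperiodic or comes from a quotient dynamical system defined over $\CC$. In particular, the conjecture holds over $K$ for all non-isotrivial endomorphisms of $\PP^N$ that preserve no fibration, and it fails for a non-isotrivial endomorphism of $\PP^3$. The proof uses a transversality argument at Misiurewicz parameters and Birkar's boundedness of complements.
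\end{abstract}

\maketitle

\section{Introduction}

The iterated preimages of a point under a morphism $\varphi$ generate a tower of fields, and one expects new primes to keep ramifying in this tower. The known exceptions come from \emph{post-critically finite} (PCF) morphisms, those for which every component of the critical divisor $C_\varphi$ is preperiodic. Finite ramification was proved for PCF polynomials in \cite{ahm}, and for PCF rational functions in \cite{ch,jm}. Bridy, Ingram, Jones, Juul, Levy, Manes, Rubinstein-Salzedo and Silverman \cite[Theorem~3]{bridy} proved it for PCF endomorphisms of smooth projective varieties over the fraction field of a Dedekind domain, for base points in a dense open set. They conjectured the converse \cite[Conjecture~4]{bridy} and proved it for $\PP^1$ over number fields. Bridy and Tucker \cite{bt} obtained finer results on $\PP^1$, which are unconditional over function fields of characteristic $0$. These arguments apply Diophantine theorems to the orbit of a critical \emph{point}. As explained in \cite[Section~4]{bridy}, that approach breaks down in higher dimension, even under the Bombieri--Lang conjecture, because the post-critical hypersurfaces have growing degrees. In this paper we decide for which endomorphisms of $\PP^N$ over a complex function field the conjecture holds.

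Throughout, $B$ is a smooth projective complex curve and $K=\CC(B)$. We identify the places of $K$ with the points of $B$. In the next three statements, $X$ is a smooth, geometrically irreducible, projective variety over $K$, and $\varphi:X\to X$ is a finite morphism.

\begin{definition}
For $\alpha\in X(\Kb)$, let $S_\infty(\alpha)\subseteq B$ be the set of places that ramify in $K(\varphi^{-n}(\alpha))$ for some $n$. We call $\alpha$ \textbf{exceptional} if $\bigcup_{n}\varphi^{-n}(\alpha)$ is not Zariski-dense.
\end{definition}

If $\varphi$ and $\alpha$ are both defined over $\CC$, then nothing ramifies, whatever the critical orbits may be. The same thing can happen in a quotient of the dynamical system.

\begin{definition}\label{def:const}
A \textbf{constant quotient} of $\varphi$ is a dominant rational map $\pi:X\dashrightarrow Y_K$, where $Y$ is a smooth projective variety over $\CC$, such that $\pi\circ\varphi=\psi\circ\pi$ for a rational map $\psi:Y\dashrightarrow Y$ over $\CC$. A prime divisor $Z\subset X$ is \textbf{$\pi$-constant} if $\pi(Z)$ lies in a proper subvariety of $Y$ defined over $\CC$, that is, if $\ord_Z$ is non-trivial on $\pi^*\CC(Y)$. We say that $\varphi$ is \textbf{PCF modulo $\pi$} if every component of $C_\varphi$ is preperiodic or $\pi$-constant.
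\end{definition}

Taking $Y$ to be a point recovers the PCF maps. Our first theorem extends \cite[Theorem~3]{bridy}, over $K$, to the larger class.

\begin{theorem}\label{th:finite}
Suppose that $\varphi$ is PCF modulo a constant quotient $\pi$, and let $W\subseteq X$ be the dense open set on which $\pi$ is a smooth morphism. Then $S_\infty(\alpha)$ is finite for every $\alpha\in W(\Kb)$ with $\pi(\alpha)\in Y(\CC)$.
\end{theorem}

\begin{remark}
For a PCF map this gives $W=X$. The possibility of taking $W=X$ is linked in \cite{bridy} to the behavior of PCF maps under restriction, for which see the recent work of Dupuy, Levy, Tucker and Wang \cite{dltw}.
\end{remark}

Our main result says that on $\PP^N$ no other maps have finitely ramified towers.

\begin{theorem}\label{th:main}
Let $N\geq1$, and let $\varphi:\PP^N_K\to\PP^N_K$ be a morphism of degree $d\geq2$. The following are equivalent.
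\begin{enumerate}
\item[(a)] $S_\infty(\alpha)$ is finite for some non-exceptional $\alpha\in\PP^N(\Kb)$.
\item[(b)] The critical divisor $C_\varphi$ has canonical height $0$.
\item[(c)] $\varphi$ is PCF modulo some constant quotient.
\end{enumerate}
\end{theorem}

Let $B^\circ\subseteq B$ be the set of places of good reduction, so that $\varphi$ is a holomorphic family $(\varphi_t)_{t\in B^\circ}$. We call $\varphi$ \emph{isotrivial} if all but finitely many $\varphi_t$ are conjugate to one another. We say that $\varphi$ \emph{preserves a fibration} if a dominant rational map semiconjugates it to a rational self-map of a variety of dimension strictly between $0$ and $N$.

\begin{corollary}\label{cor}
Let $\varphi$ be as in Theorem~\ref{th:main}. Suppose that $\varphi$ is not isotrivial and preserves no fibration, and let $\alpha\in\PP^N(\Kb)$ be non-exceptional. Then $S_\infty(\alpha)$ is finite if and only if $\varphi$ is PCF.
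\end{corollary}

Non-isotriviality alone does not suffice (Example~\ref{ex:P3}). When (b) fails we can also locate ramified places. Let $L(t)$ be the sum of the Lyapunov exponents of $\varphi_t$. Following Berteloot, Bianchi and Dupont \cite{bbd}, the \emph{bifurcation locus} is the support of $dd^cL$ in $B^\circ$.

\begin{theorem}\label{th:bif}
Let $\varphi$ be as in Theorem~\ref{th:main}, and let $\alpha\in\PP^N(\Kb)$ be non-exceptional. Then the closure of $S_\infty(\alpha)$ in the complex topology contains the bifurcation locus.
\end{theorem}

Theorem~\ref{th:bif} is close in spirit to Dujardin's transversality theorem in dimension one \cite{dujardin}. It is also close to the relation between equilibrium webs and stability, studied in \cite{bbd} and, for arbitrary families, by Bianchi, Ji and Xie \cite{bjx}, since an unramified backward orbit gives rise to such a web. We give a direct proof.

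Most of the work lies in the implication (b)$\Rightarrow$(c). For $N=1$ it is due to McMullen \cite{mcmullen}. For $N\ge2$, the question of whether (b) forces a non-isotrivial map to be PCF is raised by Gauthier and Vigny \cite{gv}. Our proof studies, at each bad place, a weight function in the sense of \cite{mn} attached to an infinite sum of post-critical divisors. To control its minimizers we adapt the method of Xu \cite{xu} and Blum, Liu and Xu \cite{blx}, which rests on Birkar's theorem on complements \cite{birkar}. Related ideas appear in \cite{frl}, on non-archimedean maps of $\PP^1$ with zero Lyapunov exponent, and in \cite{lm}, on log Calabi--Yau structures attached to endomorphisms.

We do not prove the conjecture of \cite{bridy} over number fields. The end of Section~\ref{sec:char} lists what remains open.

\section{Proof of Theorem~\ref{th:finite}}\label{sec:finite}

Since $\CC(Y)$ is algebraic over $\psi^*\CC(Y)$, a valuation is trivial on one of these fields if and only if it is trivial on the other. Hence
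\begin{equation}\label{eq:const}
\text{$Z$ is $\pi$-constant if and only if $\varphi(Z)$ is $\pi$-constant.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Over a dense open subset of $B$, extend $X$ to a smooth projective family $\scX$ and $\varphi$ to a finite morphism whose critical locus is the closure of $C_\varphi$. By \eqref{eq:const}, the post-critical set in $\scX$ is the union of a hypersurface $\scP$, possibly empty, and countably many hypersurfaces that do not dominate $Y$.

The point $\alpha$ defines a curve in $\scX$ which is contracted in $Y$. For all but finitely many $s\in B$, each branch of this curve near $s$ is a holomorphic section $\alpha(t)$ with two further properties. First, $\scX\dashrightarrow B\times Y$ is a submersion at $\alpha(s)$. Second, the multiplicity $m\geq0$ of $\scP$ at $\alpha(s)$ equals its multiplicity at a general point of the curve. We show that such an $s$ is unramified.

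Choose coordinates $(t,z)$ centered at $\alpha(s)$ in which the branch is $z=0$ and the map to $Y$ depends only on $z$. An equation of $\scP$ has the form $\Phi_m(t,z)+O(\|z\|^{m+1})$, where $\Phi_m$ is homogeneous of degree $m$ in $z$ and $\Phi_m(0,\cdot)\neq0$. So there are an $r>0$ and a non-empty open cone such that, for all small $z$ in the cone, the section $t\mapsto(t,z)$, $|t|<r$, avoids $\scP$. By Baire's theorem there is a sequence $z_i\to0$ for which these sections avoid the whole post-critical set.

Fix $n$. After decreasing $r$, the preimage under $\varphi^n$ of the polydisk of radius $r$ lies in a disjoint union of coordinate balls. The preimage of the $i$th section is a union of $\deg\varphi^n$ holomorphic sections. By Montel's theorem these converge, along a subsequence, to holomorphic lifts of $\alpha(t)$. Since $\varphi^n$ is an open map, the limits pass through every point of $\varphi^{-n}(\alpha(t))$. Thus every point of $\varphi^{-n}(\alpha)$ is single-valued near $s$.
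\end{proof}

We use the following facts about an endomorphism $f$ of $\PP^N_\CC$ of degree at least $2$ \cite[Sections~1.3 and~1.4]{ds}. Its equilibrium measure gives no mass to proper analytic subsets of open sets. There is a proper algebraic set $\mathscr E$ with $f^{-1}(\mathscr E)=\mathscr E$ such that the iterated preimages of any point outside $\mathscr E$ equidistribute to this measure. It follows that $\mathscr E$ is exactly the set of exceptional points.

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)} in Theorem~\ref{th:main}]
As $\pi$ is dominant and $Y(\CC)$ is Zariski-dense in $Y_{\Kb}$, the points covered by Theorem~\ref{th:finite} are Zariski-dense. As $\Kb\cong\CC$ as abstract fields, the exceptional points lie in a proper closed subset.
\end{proof}

\section{Examples}

\begin{example}\label{ex:P3}
Let $K=\CC(t)$, and define an endomorphism of $\PP^3$ by
\[
\varphi=\bigl[(x_0^2-tx_1^2)^2:4x_0x_1(x_0-x_1)(x_0-tx_1):x_2^4+x_3^4:x_3^4\bigr].
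\]
It acts on $x_0/x_1$ by the Latt\`es map of the Legendre curve, and on $\pi=x_2/x_3$ by $\psi(z)=z^4+1$. Over $\Kb$ the critical locus consists of six preperiodic planes coming from the Latt\`es map, the fixed plane $x_3=0$, and the plane $x_2=0$. The last has an infinite orbit but is $\pi$-constant. So $\varphi$ is not PCF, yet $S_\infty(\alpha)$ is finite for all $\alpha=[a:b:y:1]$ with $a,b\in K$ and $y\in\CC$. These points are Zariski-dense, so they include non-exceptional ones. The four planes $x_0/x_1=0,1,t,\infty$ are components of $\varphi(C_\varphi)\cup\varphi^2(C_\varphi)$ and have non-constant cross-ratio, so $\varphi$ is not isotrivial.
\end{example}

\begin{example}
Let $\varphi$ be the pencil joining a Latt\`es endomorphism of $\PP^N_\CC$ of degree $d$ to the power map $[x_0^d:\dots:x_N^d]$. At these two members $L$ takes the values $\frac N2\log d$ and $N\log d$. A positive harmonic function on $B^\circ$ is constant, so $dd^cL\ne0$. By \eqref{eq:mass} below and Theorem~\ref{th:main}, the set $S_\infty(\alpha)$ is infinite for every non-exceptional $\alpha$.
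\end{example}

\section{Proof of Theorem~\ref{th:bif}}\label{sec:bif}

From now on $X=\PP^N_K$, $\scX=B\times\PP^N$, and $D=d^N$. For a form $\Phi$ over $K$, let $\ord_s\Phi$ be the least order at $s$ of its coefficients. If $Z=\dv\Phi$, the height and canonical height of $Z$ are
\[
h(Z)=-\sum_{s\in B}\ord_s\Phi,\qquad \hh(Z)=\lim_{n\to\infty}D^{-n}h(\varphi^n_*Z).
\]
The function $\hh$ is additive and non-negative on effective divisors. It satisfies $\hh(\varphi_*Z)=D\hh(Z)$, and hence $\hh(\varphi^*Z)=\hh(Z)$. The function $L$ is positive and subharmonic. By \cite[Theorem~B]{gv} and the formula of Bassanelli and Berteloot \cite{bb}, with a suitable normalization of $dd^c$,
\begin{equation}\label{eq:mass}
\hh(C_\varphi)=\int_{B^\circ}dd^cL.
\end{equation}

Let $\scC\subset B^\circ\times\PP^N$ be the critical locus, and let $\scJ_t$ be the support of the equilibrium measure of $\varphi_t$. The map $t\mapsto\scJ_t$ is lower semicontinuous \cite[Section~2]{bbd}. A parameter $s$ is \emph{Misiurewicz} if there are an $m\geq1$ and a repelling periodic point $x(t)\in\scJ_t$, holomorphic near $s$, whose graph meets $\varphi^m(\scC)$ over $s$ without being contained in it. By \cite[Theorem~1.6]{bbd}, $L$ is harmonic on any disk that contains no Misiurewicz parameter.

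Let $\alpha$ be non-exceptional, and let $U\subseteq B^\circ$ be a disk disjoint from $S_\infty(\alpha)$. Fix a branch of $\alpha$ on $U$. Its iterated preimages form a family $\scF$ of holomorphic maps $U\to\PP^N$. Since $\varphi$ is finite and open, the $n$th preimages of $\beta\in\scF$ pass through all points of $\varphi_t^{-n}(\beta(t))$, for each $t\in U$.

\begin{lemma}\label{lem:family}
The family $\scF$ has the following properties.
\begin{enumerate}
\item It is locally equicontinuous.
\item For each $t\in U$, the closure of $\{\beta(t):\beta\in\scF\}$ contains $\scJ_t$.
\item If $P$ is a local equation of $\varphi^m(\scC)$ with $m\ge1$, and $\beta\in\scF$, then $P(t,\beta(t))$ has no simple zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a small disk, lift $\varphi_t$ to a homogeneous map $F_t$, and lift $\alpha$ to $\tilde\alpha$ with values in a compact subset of $\CC^{N+1}\setminus\{0\}$. By extracting a root of a non-vanishing function, we lift any $n$th preimage $\beta$ so that $F^n(\tilde\beta)=\tilde\alpha$. Since $\log\|F_t(x)\|-d\log\|x\|$ is bounded, $\log\|\tilde\beta\|$ is bounded independently of $\beta$. The claim follows from Cauchy's estimates.

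(2) The triple $(B,\varphi,\alpha)$ is defined over a countable algebraically closed field $k_0$. For $t\notin B(k_0)$, specialization at $t$ is a field embedding, so $\alpha(t)$ is non-exceptional for $\varphi_t$, and equidistribution gives the claim. It extends to all $t$ by (1) and lower semicontinuity.

(3) Suppose that $P(t_1,\beta(t_1))=0$. Then there is a $\beta'\in\scF$ with $\varphi^m(\beta')=\beta$ and $(t_1,\beta'(t_1))\in\scC$. The map $\varphi^m$ has ramification index at least $2$ along every component of $\scC$, so $P\circ\varphi^m$ is divisible by the square of a reduced equation of $\scC$. Now restrict to the graph of $\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bif}]
It suffices to show that $U$ contains no Misiurewicz parameter. Suppose that $t=0$ is one, with $x(t)$ of period $p$ and $m$ as above. We will contradict Lemma~\ref{lem:family}(3). Let $g_t$ be the local inverse of $\varphi_t^p$ fixing $x(t)$, and let $T_t$ be the operator $u\mapsto u\circ g_t$. Let $e^{-\chi_1},\dots,e^{-\chi_N}<1$ be the moduli of the eigenvalues of the derivative of $g_0$ at $x(0)$.

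We first choose coordinates. Take $q$ with $q\min\chi_i>\max\chi_i$, and let $T_t$ act on the algebra $\mathcal O/\mathfrak m^q$ of jets at $x(t)$. Grouping the eigenvalues of $T_0$ by modulus gives, for small $t$, an invariant decomposition $\bigoplus_\chi E_\chi(t)$ depending holomorphically on $t$. Here $E_\chi(t)$ is the sum of the generalized eigenspaces for the eigenvalues of modulus close to $e^{-\chi}$. Since $T_t$ is an algebra automorphism, $E_\chi(t)E_{\chi'}(t)\subseteq E_{\chi+\chi'}(t)$. Choose local coordinates $z_1,\dots,z_N$ at $x(t)$, holomorphic in $t$, such that the jet of $z_i$ lies in $E_{\chi_i}(t)$, and give $z_i$ the weight $\chi_i$. Then $E_\chi(t)$ is spanned by the monomials of weight $\chi$. Hence every monomial of $z_i\circ g_t$ has weight at least $\chi_i$. After a linear change among coordinates of equal weight, there are a small ball $\BB$ and a $\kappa<1$ with $\|g_t(z)\|\leq\kappa\|z\|$ on $\BB$ for all small $t$.

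By the Misiurewicz condition and Weierstrass preparation, $\varphi^m(\scC)$ has a reduced local equation
\[
P(t,z)=t^k+a_1(z)t^{k-1}+\dots+a_k(z),\qquad k\ge1,\quad a_i(0)=0.
\]
We may assume that the $a_i$ are holomorphic near $\overline\BB$. The roots of $P(\cdot,z)$ are $O(\|z\|^{1/k})$, and its discriminant $\delta(z)$ is not identically zero. Let $\chi$ be the least weight of a monomial of $\delta$.

Let $I$ and $I'$ be the Banach spaces of bounded holomorphic functions on $\BB$ all of whose monomials have weight $\geq\chi$ and $>\chi$, respectively. Both are preserved by $T_t$, and $T_t$ is norm-continuous in $t$. On functions vanishing to order $l$, the Schwarz lemma gives $\|T_0\|\le\kappa^l$. On the graded piece of weight $\chi'$, the eigenvalues of $T_0$ have modulus $e^{-\chi'}$. So the spectral radius of $T_0$ on $I'$ is less than $e^{-\chi}$, and $I=I'\oplus E$, where $E$ is a finite-dimensional invariant subspace on which all eigenvalues have modulus $e^{-\chi}$. The component of $\delta$ in $E$ is non-zero. The set $\scJ_0\cap\frac12\BB$ has positive equilibrium measure, so the supremum over it is a norm on $E$.

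Fix $\epsilon>0$ with $e^{-2\epsilon}>\kappa^{1/k}$. For some $n_0$ we have $\|T_0^{n_0}|_I\|<e^{-n_0(\chi-\epsilon/2)}$, and this inequality persists for small $t$. We conclude that there is an $r>0$ such that, for all large $n$,
\[
\sup_{|t|\leq r,\ z\in\BB}|\delta(g_t^n(z))|\leq e^{-n(\chi-\epsilon)},\qquad
\sup_{z\in\scJ_0\cap\frac12\BB}|\delta(g_0^n(z))|>e^{-n(\chi+\epsilon)}.
\]
By Lemma~\ref{lem:family}(1), we may also assume that each $\beta\in\scF$ with $\beta(0)\in\frac12\BB$ stays in $\BB$ for $|t|\leq r$.

Take $n$ large. By Lemma~\ref{lem:family}(2), there is such a $\beta$ for which $\gamma(t)=g_t^n(\beta(t))$ satisfies $|\delta(\gamma(0))|>e^{-n(\chi+\epsilon)}$. Note that $\gamma$ is the restriction of a member of $\scF$. By the Schwarz lemma, $\delta(\gamma(t))\neq0$ on the disk $|t|\leq r_n=\frac12re^{-2\epsilon n}$. On this disk the roots $\tau_1(t),\dots,\tau_k(t)$ of $P(\cdot,\gamma(t))$ are therefore holomorphic and pairwise distinct, and
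\[
P(t,\gamma(t))=\prod_{j=1}^k(t-\tau_j(t)).
\]
Since $|\tau_j|=O(\kappa^{n/k})$, we have $|\tau_j|<r_n$. By Rouch\'e's theorem, $t-\tau_1(t)$ has a simple zero in the disk, and the other factors do not vanish there. This contradicts Lemma~\ref{lem:family}(3).
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)} in Theorem~\ref{th:main}]
By Theorem~\ref{th:bif}, the measure $dd^cL$ has finite support. It has no atoms, since $L$ is bounded below. So it vanishes, and \eqref{eq:mass} gives (b).
\end{proof}

\section{A characterization of morphisms of critical height zero}\label{sec:char}

It remains to prove (b)$\Rightarrow$(c). We will show that, at each place, the post-critical divisors define only finitely many independent functions on a suitable backward orbit of valuations. An infinite critical orbit then yields linear relations, and these produce the rational functions that define the constant quotient.

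Fix $s\in B$, with uniformizer $t$ and fiber $\scX_s$. Let $V_s$ be the set of quasi-monomial valuations of $K(X)=\CC(\scX)$ that restrict to $\ord_s$ on $K$. We recall some facts from \cite[Sections~3--5]{jonsson}. A valuation is quasi-monomial (equivalently, Abhyankar) if it is monomial, with some weights $\sigma_i\geq0$, in the components $E_i$ through a stratum of a simple normal crossing divisor $\Sigma$ on a smooth birational model of $\scX$. We always take $\Sigma$ to contain the exceptional locus and the fiber over $s$. The log discrepancy with respect to $\scX$ is $A(v)=\sum\sigma_iA(\ord_{E_i})$, and $A\geq1$ on $V_s$. Given any $\Sigma$, a valuation $v$ retracts to a monomial valuation $r(v)$ taking the same values on the components of $\Sigma$. One has $A(r(v))\leq A(v)$, with equality only if $r(v)=v$.

For an effective divisor $Z$ on $X$, let $v(Z)$ be the value of $v$ on a local equation of its closure in $\scX$; we extend this linearly to $\Q$-divisors. As a function of the weights, $v(Z)$ is the minimum of finitely many linear forms with integer coefficients. In particular it is concave. The closure of $Z$ has multiplicity at most $\deg Z$ at every point, so its log canonical threshold is at least $1/\deg Z$. That is,
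\begin{equation}\label{eq:izumi}
0\leq v(Z)\leq(\deg Z)\,A(v).
\end{equation}
For a form $\Phi$, put $v(\Phi)=\ord_s\Phi+v(\dv\Phi)$. If $\Phi$ and $\Psi$ have the same degree, then $v(\Phi/\Psi)=v(\Phi)-v(\Psi)$.

The map $\varphi$ acts on $V_s$ by $\varphi(w)(u)=w(u\circ\varphi)$. Each $v$ has finitely many preimages $w$. Their local degrees $n_w$ add up to $D$, and $v(N_\varphi u)=\sum n_ww(u)$, where $N_\varphi$ is the norm. For a function $g$ on $V_s$ set
\[
(\Lambda g)(v)=\frac1D\sum_{\varphi(w)=v}n_w\,g(w),\qquad\text{so that}\quad\Lambda(g\circ\varphi)=g.
\]

Let $F=(F_0,\dots,F_N)$ be a homogeneous lift of $\varphi$, with Jacobian determinant $J$. The function $\theta(v)=\min_iv(F_i)$ is bounded, by the Nullstellensatz. So $G=\sum_{j\geq0}d^{-j-1}\theta\circ\varphi^j$ is bounded, and $G\circ\varphi=dG-\theta$. Put
\[
\lambda_\Phi(v)=v(\Phi)-(\deg\Phi)G(v),\qquad \hat A=A-(N+1)G.
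\]
Then
\begin{equation}\label{eq:jac}
\lambda_\Phi\circ\varphi=\lambda_{\Phi\circ F},\qquad \hat A\circ\varphi=\hat A+\lambda_J.
\end{equation}
The first formula follows from $\varphi(v)(\Phi)=v(\Phi\circ F)-(\deg\Phi)\theta(v)$. For the second, recall the Riemann--Hurwitz formula for valuations: if $\omega$ is a rational differential form of top degree, then $A(v)+v(\dv\omega)$ is preserved by generically finite pullback. The standard form of the chart $x_i\neq0$ of $\scX$ pulls back to $\pm J/(dF_i^{N+1})$ times the standard form of a source chart. Hence $A(\varphi(v))=A(v)+v(J)-(N+1)\theta(v)$, which is the second formula.

\begin{lemma}\label{lem:average}
Let $\Phi$ be a form of degree $m$ with divisor $Z$. There are real numbers $m_s(\Phi)$ and $a_n=m_s(\Phi)+O(d^{-n})$ such that, for all $v\in V_s$,
\begin{equation}\label{eq:average}
\Lambda^n\lambda_\Phi(v)=a_n+D^{-n}v(\varphi^n_*Z)-md^{-n}G(v).
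\end{equation}
Moreover, $\Lambda^n\lambda_\Phi\to m_s(\Phi)$ pointwise, and $\sum_sm_s(\Phi)=-\hh(Z)$.
\end{lemma}

\begin{proof}
Let $u=\Phi^d/F_0^m$. Then $\Phi'=x_0^{mD}N_\varphi u$ is a form of degree $mD$ with divisor $d\varphi_*Z$. Applying $\Lambda$ to the identity $d\lambda_\Phi(w)=w(u)+m\lambda_{x_0}(\varphi(w))$ gives $\Lambda\lambda_\Phi=(dD)^{-1}\lambda_{\Phi'}$. Iterating the construction gives forms $\Phi^{(n)}$, and \eqref{eq:average} holds with $a_n=(dD)^{-n}\ord_s\Phi^{(n)}$.

The divisor $D^{-n}\varphi^n_*Z$ has degree $md^{-n}$, so $\Lambda^n\lambda_\Phi=a_n+O(d^{-n}A)$ by \eqref{eq:izumi}. Applying $\Lambda$ once more and evaluating at a fixed $v$ gives $a_{n+1}-a_n=O(d^{-n})$. This proves convergence.

For $s\in B^\circ$, the Gauss valuation $\ord_{\scX_s}$ is its own only preimage. It follows that for all but finitely many $s$, every $a_n$ is $0$. Finally, the sum of the $a_n$ over all $s$ is $-D^{-n}h(\varphi_*^nZ)$.
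\end{proof}

By \eqref{eq:jac},
\begin{equation}\label{eq:telescope}
\Lambda^n\hat A=\hat A-\sum_{j=1}^n\Lambda^j\lambda_J.
\end{equation}
Since $\hat A$ is bounded below, this forces $m_s(J)\leq0$. \emph{We assume from now on that $\hh(C_\varphi)=0$.} By Lemma~\ref{lem:average}, we then have $m_s(J)=0$ for every $s$.

Let $R_j=D^{-j}\varphi_*^jC_\varphi$. Note that $\sum_{j>n}\deg R_j=(N+1)d^{-n}$ for $n\ge0$. Define
\[
\rho(v)=A(v)-\sum_{j\geq1}v(R_j),\qquad c=\inf_{V_s}\rho,\qquad M=\{v\in V_s:\rho(v)=c\}.
\]

\begin{lemma}\label{lem:rho}
The function $\rho$ has the following properties.
\begin{enumerate}
\item We have $c>-\infty$, $\Lambda\rho=\rho$, and $\varphi^{-1}(M)\subseteq M$.
\item There is a constant $C_1$ such that, for every $\eta\in(0,1)$, some $w\in V_s$ satisfies $\rho(w)\leq c+\eta$ and $A(w)\leq C_1$.
\item If $v\in M$, then $A$ is bounded on $\bigcup_{n\geq0}\varphi^{-n}(v)$.
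\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $m_s(J)=0$, the numbers $a_n$ attached to $J$ have a finite sum $a=\sum_{n\ge1}a_n$. By \eqref{eq:average} and \eqref{eq:telescope}, $\Lambda^n\hat A\to\rho-a$ pointwise. So $\rho$ is bounded below and $\Lambda\rho=\rho$. The last claim follows because all $n_w$ are positive.

(2) Choose $v$ with $\rho(v)\leq c+\eta/3$. For large $n$ we have $\Lambda^nA(v)\leq C_0$, with $C_0$ independent of $\eta$ and $v$. Also $\Lambda^n(\rho-c)(v)\leq\eta/3$. By Markov's inequality, some $w\in\varphi^{-n}(v)$ has both $A(w)\leq3C_0$ and $\rho(w)\leq c+\eta$.

(3) We may assume that $A$ is unbounded on $M$. The forms $\Phi$ such that $w(\Phi)\to\infty$ as $A(w)\to\infty$ with $w\in M$ are the homogeneous elements of a radical homogeneous ideal $I\subset K[x_0,\dots,x_N]$. If $(N+1)d^{-n}\leq\frac12$, then \eqref{eq:izumi} gives $\sum_{j\leq n}w(R_j)\geq\frac12A(w)-c$ on $M$. So $I\neq0$, and its zero set $E$ is a proper closed subset of $X$.

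We claim that $\varphi^{-1}(E)\subseteq E$. Let $\Phi\in I$ have degree $md$. The characteristic polynomials of the functions $\Phi/F_j^m$ relative to $\varphi$ give an identity
\[
\Phi^D+\sum_{i=1}^D(b_i\circ F)\,\Phi^{D-i}=0,
\]
where the $b_i$ are forms satisfying $v'(b_i)\geq i\min_{\varphi(w)=v'}(w(\Phi)-m\theta(w))$ for all $v'\in V_s$. If $v'\in M$ and $\varphi(w)=v'$, then $w\in M$ by (1), and $A(v')=O(A(w))$ by \eqref{eq:izumi} and \eqref{eq:jac}. Hence $b_i\in I$, and so $\Phi$ vanishes on $\varphi^{-1}(E)$. This proves the claim.

The decreasing sequence $\varphi^{-n}(E)$ stabilizes, so $\varphi^{-1}(E)=E$. Some iterate $\varphi^p$ then fixes each geometric component $Z$ of $E$. A general point of $Z$ has only $d^{p\dim Z}<D^p$ preimages under $\varphi^p$, so $Z$ lies in the critical locus of $\varphi^p$. Thus the Jacobian $J_p$ of $F^p$ belongs to $I$. Since $\hat A\circ\varphi^p=\hat A+\lambda_{J_p}$, there is a constant $C$ with $\hat A(w)\leq\max\{C,\hat A(\varphi^p(w))\}$ for all $w\in M$. This implies (3).
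\end{proof}

To show that $M$ is non-empty and to control its size, we use the following case of \cite[Theorem~1.8]{birkar}.

\begin{theorem}[Birkar]\label{th:birkar}
There is an integer $\ell\ge1$, depending only on $N$, with the following property. Let $\scY$ be a variety of dimension $N+1$, projective with connected fibers and of Fano type over a smooth curve. Let $(\scY,\Xi)$ be a log canonical pair whose coefficients have the form $1-1/m$ with $m\in\Z_{>0}$, and such that $-(K_\scY+\Xi)$ is relatively nef. Then over a neighborhood of any point of the curve there is a $\Xi^+\geq\Xi$ with $(\scY,\Xi^+)$ log canonical and $\ell(K_\scY+\Xi^+)\sim0$.
\end{theorem}

For a $\Q$-divisor $\Delta$ on $X$, write $\rho_\Delta(v)=A(v)-v(\Delta)$. For a prime divisor $E$ lying over $s$ on a normal birational model of $\scX$, write $b_E=\ord_Et$ and $v_E=b_E^{-1}\ord_E\in V_s$.

\begin{lemma}\label{lem:complement}
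Let $\Delta\geq0$ be a $\Q$-divisor on $X$ of degree less than $N+1$, and suppose that $\rho_\Delta-\eta A$ is bounded below for some $\eta>0$. Then $\rho_\Delta$ attains its minimum $c_\Delta$ at some $v_E$. If $E_1,\dots,E_r$ are distinct and satisfy
\[
b_{E_i}\bigl(\rho_\Delta(v_{E_i})-c_\Delta\bigr)<\frac1{\ell+1},
\]
then there is an effective divisor $\Gamma$ on $X$ of degree $\ell(N+1)$ such that every $v_{E_i}$ minimizes $\rho_{\Gamma/\ell}$ on $V_s$.
\end{lemma}

\begin{proof}
We freely shrink $B$ to a neighborhood of $s$, and work relative to $B$. Let $\mu:\scW\to\scX$ be a log resolution of $\Delta+\scX_s$ on which the $E_i$ appear. A horizontal component of the normal crossing divisor meets the fiber over $s$. Letting its weight tend to infinity, we see from the hypothesis that its log discrepancy for $(\scX,\Delta)$ is positive. By retraction, $\rho_\Delta$ therefore attains its minimum at a component of the fiber.

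Let $H$ be a general effective $\Q$-divisor on $\PP^N_\CC$, with small coefficients, of degree $N+1-\deg\Delta$. Take a rational $c'<c_\Delta$ close to $c_\Delta$, and write
\[
K_\scW+\Theta^+-\Theta^-=\mu^*(K_\scX+\Delta+H+c'\scX_s)\sim_\Q0,
\]
with $\Theta^\pm$ effective and without common components. Then $(\scW,\Theta^+)$ is klt, $\Theta^+\geq\mu^*H$ is relatively big, and $\Theta^+\geq\Xi:=\frac{\ell}{\ell+1}\sum E_i$.

By \cite{bchm}, a minimal model program for $K_\scW+\Theta^+\sim_\Q\Theta^-$ ends with a $\Q$-factorial model $\scY$ on which $\Theta_\scY^-$ is relatively semiample. It contracts only components of $\Theta^-$. In particular, the $E_i$ and all prime divisors of $X$ survive on $\scY$. On the generic fiber $\Theta^-$ is exceptional over $X$, so it has Iitaka dimension $0$. Hence $\Theta^-_\scY$ is a multiple of the fiber over $s$. It does not contain $E_1$, so it is zero. Thus $(\scY,\Theta^+_\scY)$ is klt with big boundary and $K_\scY+\Theta_\scY^+\sim_\Q0$, and so $\scY$ is of Fano type over $B$.

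We may therefore run a minimal model program for $-(K_\scY+\Xi)\sim_\Q\Theta_\scY^+-\Xi\geq0$. It ends with a model $\scY'$ of Fano type on which $-(K_{\scY'}+\Xi_{\scY'})$ is relatively nef. The pair $(\scY',\Xi_{\scY'})$ is klt, because $(\scY',\Theta^+_{\scY'})$ is. Let $\Xi^+\geq\Xi_{\scY'}$ be given by Theorem~\ref{th:birkar}. By the negativity lemma, the crepant transform of $\Xi^+$ on $\scY$ is at least $\Xi$. The log discrepancy of $E_i$ for $(\scY',\Xi^+)$ is thus at most $1/(\ell+1)$. It also lies in $\frac1\ell\Z_{\geq0}$, so it is $0$.

Write the crepant transform of $\Xi^+$ on $\scX$ as $\Gamma/\ell+e\scX_s$, with $\Gamma$ horizontal. Then $\Gamma$ is an integral divisor of degree $\ell(N+1)$. It is effective because the prime divisors of $X$ survive on $\scY$. Log canonicity says that $\rho_{\Gamma/\ell}\geq e$ on $V_s$, and equality holds at each $v_{E_i}$.
\end{proof}

\begin{lemma}\label{lem:bounded}
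Given $C$, there are finitely many smooth families $(\scW_\tau,\Sigma_\tau)_{\tau\in T}$ of birational models of $\scX$, each over an irreducible complex variety $T$, with the following properties.
\begin{enumerate}
\item The divisor $\Sigma_\tau$ is the reduced fiber over $s$, contains the exceptional locus, and has simple normal crossings. Its strata form smooth families over $T$ with irreducible fibers.
\item For each effective divisor $\Gamma$ of degree $\ell(N+1)$, there is a member of one of the families on which every minimizer $v$ of $\rho_{\Gamma/\ell}$ with $A(v)\leq C$ is monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $m\geq\ell(N+1)C$, and consider the ideal sheaf $\mathfrak b=\mathcal O(-\Gamma)+\mathcal O(-m\scX_s)$. It depends only on an equation of $\Gamma$ modulo $t^m$, so these ideals form a family of finite type. Resolving over generic points, making finite base changes, and using Noetherian induction, we obtain finitely many families satisfying (1) that contain a log resolution of every $\mathfrak b$.

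For all $w\in V_s$ we have $w(\mathfrak b)=\min\{w(\Gamma),m\}\leq w(\Gamma)$. By \eqref{eq:izumi}, equality holds when $A(w)\leq C$. So a valuation $v$ as in (2) also minimizes $A(w)-w(\mathfrak b)/\ell$. Retraction on the log resolution preserves $v(t)$ and $v(\mathfrak b)$, so it cannot decrease $A(v)$. Hence $v$ is monomial.
\end{proof}

In each family, the monomial valuations in $V_s$ form a finite compact simplicial complex independent of $\tau$. We write $v_{\tau,\sigma}$ for the valuation at a point $\sigma$ of this complex. The number $A(v_{\tau,\sigma})$ does not depend on $\tau$.

\begin{proposition}\label{prop:rank}
There is a $v_s\in V_s$ with the following property. On $O_s=\bigcup_{n\geq0}\varphi^{-n}(v_s)$, the functions $w\mapsto w(Z)$, where $Z$ runs over the components of all the $R_j$, span a finite-dimensional vector space over $\Q$.
\end{proposition}

\begin{proof}
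For rational $\eta\in(0,1)$, choose $n$ with $(N+1)d^{-n}\leq\eta$, and let $\Delta_\eta=(1-\eta)\sum_{j\leq n}R_j$. By \eqref{eq:izumi},
\begin{equation}\label{eq:eta}
(1-\eta)\rho+\eta A\leq\rho_{\Delta_\eta}\leq(1-\eta)\rho+2\eta A.
\end{equation}
So Lemma~\ref{lem:complement} applies to $\Delta_\eta$, and $c_{\Delta_\eta}\geq(1-\eta)c$.

We first show that $M\neq\emptyset$. Let $v_\eta$ be a divisorial minimizer of $\rho_{\Delta_\eta}$. Comparing it with the valuation of Lemma~\ref{lem:rho}(2) gives
\[
(1-\eta)(\rho(v_\eta)-c)+\eta A(v_\eta)\leq\eta(1+2C_1).
\]
Hence $A(v_\eta)\leq1+2C_1$, and $\rho(v_\eta)\to c$ as $\eta\to0$. By Lemmas~\ref{lem:complement} and~\ref{lem:bounded}, along some sequence $\eta_i\to0$ we have $v_{\eta_i}=v_{\tau_i,\sigma_i}$, within one family and one simplex, with $\sigma_i\to\sigma$. Passing to a subsequence and to a smooth locally closed subvariety of $T$, we may assume that each dense open subset of $T$ contains $\tau_i$ for all large $i$.

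At the generic point of the stratum in the total space, a local equation of $\varphi^j_*C_\varphi$ is a finite sum of distinct monomials with unit coefficients. This expression specializes to the general fiber. So the continuous function $\sigma'\mapsto v_{\tau,\sigma'}(R_j)$ is the same for all $\tau$ in a dense open set $T_j$. Since $\CC$ is uncountable, we may choose $\tau\in\bigcap_jT_j$. Put $v_s=v_{\tau,\sigma}$. Then $A(v_{\eta_i})\to A(v_s)$, and $v_{\eta_i}(R_j)\to v_s(R_j)$ for each $j$. By \eqref{eq:izumi} and dominated convergence, $\rho(v_s)=c$.

By Lemma~\ref{lem:rho}, we have $O_s\subseteq M$, and $A\leq C_2$ on $O_s$ for some $C_2$. We claim that for each finite set $O\subseteq O_s$ there is an effective $\Gamma$ of degree $\ell(N+1)$ such that all members of $O$ minimize $\rho_{\Gamma/\ell}$.

Write $w\in O$ as a monomial valuation with weight vector $x\in\R_{>0}^k$. On the cone of monomial valuations with positive weights, not necessarily normalized, consider
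\[
g(v)=A(v)-\sum_jv(R_j)-c\,v(t).
\]
This function is convex, homogeneous and non-negative, and it vanishes at $x$. Being convex, it is Lipschitz near $x$. Let $V$ be the smallest rational subspace containing $x$. By Kronecker's theorem, the vectors $p-qx$, with $p\in V\cap\Z^k$ and real $q\geq1$, are dense in $V$. So for any $\epsilon>0$, finitely many such vectors of norm less than $\epsilon$ have $0$ in their convex hull. Then $x$ is a non-negative linear combination of the corresponding $p$, and $g(p)=q\,g(p/q)=O(\epsilon)$. Each $p$ defines a positive integer multiple of some $\ord_E$. For small $\epsilon$, these divisors satisfy
\[
b_E(\rho(v_E)-c)\leq g(p)<\frac1{\ell+1}.
\]
Do this for every $w\in O$. By \eqref{eq:eta}, the finitely many resulting divisors satisfy the hypothesis of Lemma~\ref{lem:complement} for $\Delta_\eta$ when $\eta$ is small. So they all minimize one function $\rho_{\Gamma/\ell}$, with minimum $e$, say. On each cone, $A(v)-v(\Gamma)/\ell-e\,v(t)$ is convex, homogeneous and non-negative, and it vanishes at the vectors $p$. It therefore vanishes at $x$, which proves the claim.

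By Lemma~\ref{lem:bounded} with $C=C_2$, the set $O$ is covered by at most $\nu$ simplices of monomial valuations, where $\nu$ does not depend on $O$. On such a simplex, $A$ is affine and each $v(Z)$ is concave. Every post-critical component $Z$ occurs in $\sum R_j$ with a positive coefficient. So $\rho$ is convex, its intersection with $M$ is a convex set, and each $v(Z)$ is affine on this set. A minimum of finitely many linear forms that is affine on a convex set agrees there with one of those forms, namely any form attaining the minimum at a relative interior point. These forms have integer coefficients and at most $N+1$ variables.

Hence the functions $w\mapsto w(Z)$ on $O$ span a space of dimension at most $\nu(N+1)$ over $\Q$. As this bound is independent of $O$, it also holds on $O_s$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)} in Theorem~\ref{th:main}]
For $s\notin B^\circ$, take $v_s$ and $O_s$ from Proposition~\ref{prop:rank}. For $s\in B^\circ$, let $v_s$ be the Gauss valuation, so that $O_s=\{v_s\}$. For $u\in K(X)^\times$, let $\dv_\infty u$ be its polar divisor on $X$, let $u^-(w)=\max\{0,-w(u)\}$, and define
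\[
\hgt(u)=\hh(\dv_\infty u)+\sum_{s\in B}\limsup_{n\to\infty}(\Lambda^nu^-)(v_s).
\]
Put $\hgt(0)=0$. Almost all terms of the sum vanish. If $u=\Phi/\Psi$, then $u^-\leq\lambda_\Psi+O(1)$, so each term is finite by Lemma~\ref{lem:average}. The same lemma gives the product formula
\[
\sum_s\lim_{n\to\infty}\Lambda^n(\lambda_\Phi-\lambda_\Psi)(v_s)=\hh(\dv\Psi)-\hh(\dv\Phi),
\]
from which $\hgt(1/u)=\hgt(u)$. The ultrametric inequality shows that $\hgt(u_1+u_2)$ and $\hgt(u_1u_2)$ are at most $\hgt(u_1)+\hgt(u_2)$. It also shows that $\hgt(u)\leq\sum\hgt(a_i)$ whenever $u$ is a root of a monic polynomial with coefficients $a_i$. Finally, $\hgt(u\circ\varphi)=\hgt(u)$, and for $u\in K$ the number $\hgt(u)$ is the degree of $u$ on $B$.

It follows that $k=\{u:\hgt(u)=0\}$ is a field, that it is algebraically closed in $K(X)$ and stable under $\varphi^*$, and that $k\cap K=\CC$. It is finitely generated over $\CC$, so $k=\CC(Y)$ for a smooth projective $Y$. Non-constant elements of $K$ are transcendental over $k$, so $\scX\dashrightarrow B\times Y$ is dominant. We have obtained a constant quotient $\pi:X\dashrightarrow Y_K$.

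Let $Z$ be a component of $C_\varphi$ that is not preperiodic. The divisors $Z_n=\varphi^n(Z)$, $n\geq1$, are distinct and have canonical height $0$. By Proposition~\ref{prop:rank}, there is a non-zero finite sum $\sum e_nZ_n$, with $e_n\in\Z$, which has degree $0$ and satisfies $\sum e_nw(Z_n)=0$ for all $s\notin B^\circ$ and all $w\in O_s$. This sum is the divisor of some $u\in K(X)^\times$, and $w(u)$ is constant on $O_s$ for every $s\in B$.

Let $u'=(u\circ\varphi)/u$. Then $w(u')=0$ for all $w\in\varphi^{-n}(v_s)$ with $n\geq1$, and the poles of $u'$ have canonical height $0$. So $u'\in k$. If $n$ is the largest index with $e_n\neq0$, then $u\circ\varphi$ is a unit along $Z_n$, and $\ord_{Z_n}u'=-e_n\neq0$. Hence $Z_n$ is $\pi$-constant, and by \eqref{eq:const} so is $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\varphi$ is PCF, apply Theorem~\ref{th:finite} with $Y$ a point. Conversely, if $S_\infty(\alpha)$ is finite, then $\varphi$ is PCF modulo a constant quotient $Y$, and by hypothesis $\dim Y\in\{0,N\}$. If $\dim Y=0$, then $\varphi$ is PCF.

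Suppose that $\dim Y=N$. A non-zero derivation $\partial$ of $K/\CC$ extends uniquely to a derivation $\xi$ of $K(X)$ that kills $\CC(Y)$. By uniqueness, $\xi$ commutes with $\varphi^*$. So, as a rational vector field on $\scX$, it satisfies $\xi\circ\varphi=d\varphi(\xi)$. Its polar divisor $P$ on $X$ therefore satisfies $\varphi^*P\leq P$, and comparing degrees gives $P=0$. Over the complement of finitely many points of $B$, the field $\xi$ is thus a holomorphic lift of the non-vanishing field $\partial$. Its local flow conjugates nearby maps $\varphi_t$ to one another. So $\varphi$ is isotrivial, contrary to hypothesis.
\end{proof}

Three questions are left open. The most important is the conjecture of \cite{bridy} over number fields when $N\geq2$. Our proof of Theorem~\ref{th:bif} finds ramified places accumulating at a given place, and this has no evident arithmetic analogue. The second is whether Theorem~\ref{th:main} holds for endomorphisms of other smooth projective varieties; Lemma~\ref{lem:complement} uses that $\PP^N$ is Fano. The third concerns the maps that satisfy (c) without being PCF. For these, Theorem~\ref{th:finite} gives a Zariski-dense set of points with finite ramification, but we have not determined all such points.

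\end{document}
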